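# A one-sided proof that ∗-autonomous categories are the polycategories bifibred over 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Blanco's thesis identifies non-symmetric ∗-autonomous categories with planar polycategories bifibred over the terminal polycategory. The existing proofs pass through linearly distributive categories and their coherence laws. We give a direct proof. A polymap is defined to be a multimap into the dualizing object, and planarity makes every composite a single substitution. Associativity and both interchange laws then follow from one short lemma, and the cartesian liftings are read off a table with four rows. The method also gives the corresponding equivalence of 2-categories.

## 1. Introduction

### The theorem

Polycategories are planar, and ∗-autonomous categories are not assumed symmetric, cyclic or strict. The definitions are those of [3] and are recalled in §2. In §3 we construct a polycategory $\mathcal PC$ from each ∗-autonomous category $C$.

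**Theorem 1.** *For a polycategory $P$ the following are equivalent.*

- (a) *The functor $P\to\mathbf 1$ is a bifibration.*
- (b) *$P$ is birepresentable.*
- (c) *$P$ has tensors, pars and duals.*
- (d) *$P$ has tensors and duals.*
- (e) *There are a ∗-autonomous category $C$ and an isomorphism $P\cong\mathcal PC$ that is the identity on objects.*

*Moreover, $C$ with its monoidal structure and dualizing object is recovered from $\mathcal PC$ up to canonical isomorphism. Thus $C\mapsto\mathcal PC$ is an equivalence between ∗-autonomous categories and bifibrations over $\mathbf 1$.*

This is the main theorem of [3, §4.2], together with the characterization in [3, §2.4]. Both are due to Blanco and Zeilberger [4].

### Previous proofs

The proof in [3, 4] is a chain of four equivalences, linking:

1. ∗-autonomous categories;
2. linearly distributive categories with duals;
3. polycategories with tensors, pars and duals;
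4. birepresentable polycategories;
5. bifibrations over $\mathbf 1$.

Nearly all the work lies in the first two links, which are due to Cockett and Seely [5].

For the first link, one constructs a second monoidal structure and two distributors, and verifies six further pentagons and four further triangles. The thesis cites this step. Došen and Petrić call it "rather arduous" [7] and prove the symmetric case in [8, Chapter 3]. Demirdilek [6] has recently extended it to a 2-equivalence in the non-symmetric case.

For the second link, one deduces the polycategory axioms from those coherence laws. This is done by large diagram chases in [3, §2.3]. Merzouga's recent treatment of the symmetric theorem [14] also goes through distributors.

There are two related descriptions. In the symmetric case, polycategories with strict duals [10] are almost the same as cyclic symmetric multicategories [15, §7], but Shulman remarks that the planar situation is less clear [16, §2]. One can also describe ∗-autonomous categories as Frobenius pseudomonoids [17]. Passing from these to bifibrations uses a Grothendieck correspondence, which [3] states conditionally on a theory of weak 2-polycategories.

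### What is new

The contribution is the proof, which bypasses both Cockett–Seely equivalences. It constructs no second monoidal structure and no distributor. It needs no strictification of duals and no monoidal structure on the double dual. Apart from the Yoneda lemma, the only external result used for Theorem 1 is Mac Lane's coherence theorem for monoidal categories.

We turn all outputs of a polymap into inputs on the right. The left planarity condition then says that one of two composable polymaps can be curried and substituted into the other. The right planarity condition says that the resulting inputs are in the correct order.

One-sided sequents for noncommutative linear logic go back to Abrusci [1] and Lambek [11], and the cut in §3 has the shape of Abrusci's one-sided cut rule. I have not found it used to prove this theorem. Two short known arguments are reproved below: Lemma 5 is from [4], and Step 1 of §4 is Hermida's [9].

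Section 5 proves the 2-categorical form anticipated in [3, §4.2]. That statement could also be assembled from [6] and [3, §2.3], so here too only the proof is claimed as new.

## 2. Definitions

Capital Greek letters and $U,V,W$ denote finite lists of objects. A subscript on $\circ$ names an occurrence of an object. All structures are small relative to a fixed universe.

### Polycategories

A *polycategory* has objects, sets $P(\Gamma;\Delta)$ of polymaps, and identities $1_A\colon A\to A$. Polymaps
$$f\colon\Gamma\to\Delta_1,A,\Delta_2,\qquad g\colon\Gamma_1,A,\Gamma_2\to\Delta\tag{1}$$
have a composite $g\circ_Af\colon\Gamma_1,\Gamma,\Gamma_2\to\Delta_1,\Delta,\Delta_2$ provided that

- **(L)** $\Delta_1$ or $\Gamma_1$ is empty, and
- **(R)** $\Delta_2$ or $\Gamma_2$ is empty.

Identities are units, and the following laws hold whenever both sides are defined.

- **(A)** $(h\circ_Bg)\circ_Af=h\circ_B(g\circ_Af)$, for an input $A$ and an output $B$ of $g$.
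- **(I1)** $(h\circ_Bg)\circ_Af=(h\circ_Af)\circ_Bg$, for distinct inputs $A,B$ of $h$.
- **(I2)** $h\circ_B(g\circ_Af)=g\circ_A(h\circ_Bf)$, for distinct outputs $A,B$ of $f$.

Reversing all lists preserves these axioms. We call this the *mirror symmetry*.

In (1), $f$ is *universal in $A$* if $g\mapsto g\circ_Af$ is a bijection of hom-sets for all $\Gamma_1,\Gamma_2,\Delta$ allowed by (L) and (R). Likewise, $g$ is *universal in $A$* if $f\mapsto g\circ_Af$ is a bijection for all allowed $\Gamma,\Delta_1,\Delta_2$. A polycategory is *birepresentable* if, given input and output lists with one position left blank, some object fills the blank and carries a polymap of that type universal in it.

A *tensor* is a polymap $\Gamma\to A$ universal in its output. A *par* is a polymap $A\to\Delta$ universal in its input. A polymap $e\colon A,A'\to\emptyset$ is a *cap* if there is $n\colon\emptyset\to A',A$ with
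$$e\circ_{A'}n=1_A,\qquad e\circ_An=1_{A'}.\tag{2}$$
We say $P$ *has duals* if every object is the first input of some cap and the second input of some cap.

For a functor $p\colon P\to Q$, being *cartesian* is the relative form of being universal. A polymap $u$ is cartesian in $A$ if composition with $u$ along $A$ is a bijection, in each hom-set, from the polymaps over any given $k$ to those over the composite of $k$ and $p(u)$. The functor is a *bifibration* if every polymap of $Q$, with lifts of all but one of its objects, has a lift cartesian in the remaining position.

The terminal polycategory $\mathbf 1$ has one object and one polymap of each type. Over it, the conditions of lying over something are vacuous. **Hence (a) and (b) say the same thing.**

### ∗-Autonomous categories

In a monoidal category $C$, a *multimap* $\Gamma\to B$ is a morphism $\bigotimes\Gamma\to B$. We write $C(\Gamma;B)$ for the set of these. We call input positions *slots*, and write $x[t]$ for the substitution of $t$ into a specified slot of $x$. For binary $e$, we write $e(t,s)$ for substitution into both slots.

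Mac Lane's theorem [13] says that two formal rebracketings with the same source and target are equal. Consequently substitution is unital and associative, and substitutions into different slots commute.

Suppose $A\otimes-$ and $-\otimes A$ have right adjoints $A\backslash-$ and $-/A$ for every $A$. An object $\bot$ is *dualizing* if the canonical maps
$$A\to\bot/(A\backslash\bot),\qquad A\to(\bot/A)\backslash\bot\tag{3}$$
are invertible for every $A$. The pair $(C,\bot)$ is then a *∗-autonomous category* [2].

Put $K(\Gamma)=C(\Gamma;\bot)$, and call its elements *forms*. A form $e\in K(A,A')$ is *perfect* if, for every $W$, both of the following maps are bijections:
$$C(W;A)\to K(W,A'),\quad t\mapsto e(t,1),$$
$$C(W;A')\to K(A,W),\quad s\mapsto e(1,s).$$

Consider the evaluations in $K(A,A\backslash\bot)$ and $K(\bot/A,A)$. For each, one of these two maps is bijective by definition, and the other is identified with composition with a map in (3). By Yoneda, **$\bot$ is dualizing exactly when all these evaluations are perfect.**

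Write $A^\vee=A\backslash\bot$, with evaluation $\varepsilon_A\in K(A,A^\vee)$. For lists, put
$$(B_1,\dots,B_n)^\vee=(B_n^\vee,\dots,B_1^\vee).$$
By (3), every object of a ∗-autonomous category is isomorphic to some $A^\vee$.

## 3. From a ∗-autonomous category to a bifibration

Fix a ∗-autonomous category $C$. Let
$$x\in K(U,A^\vee,U'),\qquad y\in K(V,A,V'),$$
where $U'$ or $V$ is empty. Define their *cut* $y\diamond x\in K(V,U,V',U')$ by
$$
y\diamond x=\begin{cases}
y[t]&\text{if } U'=\emptyset,\text{ where } x=\varepsilon_A(t,1),\\
x[s]&\text{if } V=\emptyset,\text{ where } y=\varepsilon_A(1,s).
\end{cases}\tag{4}
$$
The multimaps $t\colon U\to A$ and $s\colon V'\to A^\vee$ exist and are unique because $\varepsilon_A$ is perfect. When both clauses apply, both give $\varepsilon_A(t,s)$.

**Lemma 2.** *Cut commutes with substitution into any slot other than the two being cut.*

*Proof.* Suppose $U'$ is empty, so that $y\diamond x=y[t]$. If $r$ is substituted into another slot of $y$, then
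$$y[r]\diamond x=y[r][t]=y[t][r].$$
If $r$ is substituted into another slot of $x$, then $x[r]=\varepsilon_A(t[r],1)$, so
$$y\diamond(x[r])=y[t[r]]=y[t][r].$$
If $V$ is empty, exchange the roles of $x$ and $y$ and use $s$. ∎

Let $\mathcal PC$ have the objects of $C$, and set
$$\mathcal PC(\Gamma;\Delta)=K(\Gamma,\Delta^\vee),\qquad 1_A=\varepsilon_A,\qquad g\circ_Af=g\diamond f.$$
To check the types, take $f,g$ as in (1). Then
$$U=(\Gamma,\Delta_2^\vee),\quad U'=\Delta_1^\vee,\quad V=\Gamma_1,\quad V'=(\Gamma_2,\Delta^\vee).\tag{5}$$
Condition (L) says exactly that the cut is defined. The cut lies in
$$K(\Gamma_1,\Gamma,\Delta_2^\vee,\Gamma_2,\Delta^\vee,\Delta_1^\vee).$$
By (R), one of the adjacent lists $\Delta_2^\vee$ and $\Gamma_2$ is empty. So this set is $\mathcal PC(\Gamma_1,\Gamma,\Gamma_2;\Delta_1,\Delta,\Delta_2)$, with every slot in its correct position.

**Proposition 3.** *$\mathcal PC$ is a polycategory.*

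*Proof.* Formula (4) says two things.

- Composing with a polymap along its *first output* is substitution of a multimap $t$ that depends only on that polymap.
- Composing with a polymap along its *first input* is substitution of a multimap $s$ that depends only on that polymap.

For $\varepsilon_A$, both $t$ and $s$ are identities, which gives the unit laws. Each remaining law is an instance of Lemma 2.

*(A).* If $A$ is the first output of $f$, the law reads $(h\diamond g)[t]=h\diamond(g[t])$. Otherwise $B$ is not the first output of $g\circ_Af$, so by (L) it is the first input of $h$. The law then reads $g[s]\diamond f=(g\diamond f)[s]$.

*(I1).* We may assume that $A$ precedes $B$ among the inputs of $h$. By (L), $B$ is the first output of $g$. The law reads $h[t]\diamond f=(h\diamond f)[t]$.

*(I2).* We may assume that $A$ precedes $B$ among the outputs of $f$. By (L), $B$ is the first input of $h$. The law reads $(g\diamond f)[s]=g\diamond(f[s])$. ∎

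**Proposition 4.** *$\mathcal PC$ is birepresentable. Hence (e) implies (b).*

*Proof.* We use two families of bijections in $C$.

First, let $m_W\colon W\to\bigotimes W$ be the multimap given by the identity morphism. Substituting $m_W$ into a slot of type $\bigotimes W$ is a bijection on forms.

Second, put $[U,U']=\big((\bigotimes U)\backslash\bot\big)/\bigotimes U'$, with evaluation $\mathrm{ev}\in K(U,[U,U'],U')$. The two adjunctions show that
$$C(W;[U,U'])\to K(U,W,U'),\qquad r\mapsto\mathrm{ev}[r]$$
is bijective for every $W$.

Both properties survive replacing the representing object by an isomorphic one. We may therefore take either object to be of the form $A^\vee$.

By (5), a blank output asks for an object $A$ and a form $u\in K(U,A^\vee,U')$. A blank input asks for $A$ and $u\in K(V,A,V')$. It suffices that cutting with $u$ be bijective wherever it is defined. Choose as follows.

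| Blank | Object | $u$ | Cutting with $u$ |
|---|---|---|---|
| output, $U'=\emptyset$ | $A=\bigotimes U$ | $\varepsilon_A(m_U,1)$ | $y\mapsto y[m_U]$ |
| output, $U'\ne\emptyset$ | $A^\vee\cong[U,U']$ | $\mathrm{ev}$ | $\varepsilon_A(1,s)\mapsto\mathrm{ev}[s]$ |
| input, $V=\emptyset$ | $A^\vee\cong\bigotimes V'$ | $\varepsilon_A(1,m_{V'})$ | $x\mapsto x[m_{V'}]$ |
| input, $V\ne\emptyset$ | $A=[V,V']$ | $\mathrm{ev}$ | $\varepsilon_A(t,1)\mapsto\mathrm{ev}[t]$ |

In the second row the cut is defined only when $V=\emptyset$, so every admissible $y$ is uniquely $\varepsilon_A(1,s)$. In the fourth row it is defined only when $U'=\emptyset$, so every admissible $x$ is uniquely $\varepsilon_A(t,1)$. All four maps are therefore bijections. ∎

## 4. From a bifibration to a ∗-autonomous category

**Lemma 5.** *For $e\colon A,A'\to\emptyset$ in any polycategory, the following are equivalent: $e$ is universal in $A'$; $e$ is a cap; $e$ is universal in $A$.*

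*Proof.* Suppose $e$ is universal in $A'$. Then there is $n\colon\emptyset\to A',A$ with $e\circ_{A'}n=1_A$. By (I2),
$$e\circ_{A'}(e\circ_An)=e\circ_A(e\circ_{A'}n)=e.$$
Uniqueness gives $e\circ_An=1_{A'}$, so $e$ is a cap.

Suppose $e$ is a cap. We must show that
$$P(\Gamma;\Delta,A)\to P(\Gamma,A';\Delta),\qquad f\mapsto e\circ_Af$$
is bijective. Its inverse is $g\mapsto g\circ_{A'}n$, since (I1) and (I2) give
$$(e\circ_Af)\circ_{A'}n=(e\circ_{A'}n)\circ_Af=f,$$
$$e\circ_A(g\circ_{A'}n)=g\circ_{A'}(e\circ_An)=g.$$
The reverse implications follow by mirror symmetry. ∎

A birepresentable polycategory has tensors and pars by definition, and it has duals by Lemma 5. So (b) implies (c), and (c) trivially implies (d).

We now prove that (d) implies (e). Let $P$ have tensors and duals, and let $C$ be its category of polymaps with one input and one output.

### Step 1. $C$ is monoidal

Choose tensors $m_{A,B}\colon A,B\to A\otimes B$ and $m_\emptyset\colon\emptyset\to I$. For a bracketing $w$ of a list $\Gamma$, possibly with units inserted, let $m_w\colon\Gamma\to w$ be the corresponding composite of chosen tensors. Precomposition with $m_w$ is a composite of bijections, so it is a bijection
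$$C(w,B)\cong P(\Gamma;B).\tag{6}$$
Define $f\otimes g$, and a map $c\colon w\to w'$ for any two bracketings of the same list, by
$$(f\otimes g)\circ m=m(f,g),\qquad c\circ m_w=m_{w'}.\tag{7}$$

By (6), equations between maps out of $w$ can be checked after precomposing with $m_w$. Hence (7) shows that $\otimes$ is a functor, that the maps $c$ are natural isomorphisms, and that composites and tensor products of maps $c$ are again maps $c$.

Take the associator and unitors to be maps $c$. The pentagon and triangle commute because, in each, both paths are the same map $c$. By (7) again, the bijections (6) identify $C(\Gamma;B)$ with $P(\Gamma;B)$ and carry substitution to composition.

### Step 2. $C$ is ∗-autonomous

For every $A$, choose caps $\varepsilon_A\colon A,A^\vee\to\emptyset$ and $\varepsilon'_A\colon{}^\vee\!A,A\to\emptyset$.

Choose $b\colon\bot\to\emptyset$ such that composition with $b$ is a bijection $P(\Gamma;\bot)\to P(\Gamma;\emptyset)$ for every $\Gamma$. One choice is $\bot=I^\vee$ with $b=\varepsilon_I\circ_Im_\emptyset$. Indeed, by (I1), composition with this $b$ is the composite of the bijections
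$$P(\Gamma;I^\vee)\cong P(I,\Gamma;\emptyset)\cong P(\Gamma;\emptyset).$$

We may thus identify $K(\Gamma)$ with $P(\Gamma;\emptyset)$, and by (A) this respects substitution. By Lemma 5, caps are perfect forms. So there are bijections, natural in $X$,
$$C(X\otimes A,B)\cong K(X,A,B^\vee)\cong K(X,A\otimes B^\vee)\cong C\big(X,{}^\vee(A\otimes B^\vee)\big).$$
Together with their mirror images, they show that $C$ is biclosed.

The perfect forms $\varepsilon_A$ and $\varepsilon'_A$ exhibit $A^\vee$ as $A\backslash\bot$ and ${}^\vee\!A$ as $\bot/A$. We take them as the evaluations. Since they are perfect, $\bot$ is dualizing.

### Step 3. $P\cong\mathcal PC$

If $f$ has last output $B$, put $\beta f=\varepsilon_B\circ_Bf$. By Lemma 5, this is a bijection $P(\Gamma;\Delta,B)\to P(\Gamma,B^\vee;\Delta)$. Applying $\beta$ until no output remains gives bijections
$$\Phi\colon P(\Gamma;\Delta)\to K(\Gamma,\Delta^\vee)=\mathcal PC(\Gamma;\Delta).$$
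We have $\Phi1_A=\varepsilon_A$, and $\Phi\beta f=\Phi f$ as forms. It remains to prove, for composable $f,g$ as in (1), that
$$\Phi(g\circ_Af)=\Phi g\diamond\Phi f.\tag{8}$$

If $\Delta_2\neq\emptyset$, then $\Gamma_2=\emptyset$, and (I2) gives
$$\beta(g\circ_Af)=g\circ_A\beta f.$$
If $\Delta_2=\emptyset$ and $\Delta\ne\emptyset$, then (A) gives
$$\beta(g\circ_Af)=(\beta g)\circ_Af.\tag{9}$$
Replacing $f$ by $\beta f$ in the first case, or $g$ by $\beta g$ in the second, changes neither side of (8). So we may assume $\Delta_2=\Delta=\emptyset$. Now $\Phi g=g$, and (L) leaves two cases.

*If $\Delta_1=\emptyset$,* then $f$ is a multimap and $\Phi f=\varepsilon_A(f,1)$. Both sides of (8) equal $g[f]$.

*If $\Gamma_1=\emptyset$,* write $g=\varepsilon_A(1,s)$. By (I1), $g\circ_Af=(\beta f)\circ_{A^\vee}s$. Since $s$ has a single output, (9) applies repeatedly and gives
$$\Phi(g\circ_Af)=(\Phi\beta f)[s]=(\Phi f)[s]=g\diamond\Phi f.$$

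So $\Phi$ is an isomorphism of polycategories, and (d) implies (e).

### Step 4. Recovering $C$

Now start from a ∗-autonomous category $C$ and take $P=\mathcal PC$. The bijections
$$C(\Gamma;B)\to\mathcal PC(\Gamma;B),\qquad t\mapsto\varepsilon_B(t,1)\tag{10}$$
preserve identities. By (4), they carry substitution to composition.

By the first row of the table, they carry the multimaps $m_{A,B}$ and $m_\emptyset$ of $C$ to tensors. The original tensor product of morphisms, associator and unitors satisfy (7). So, with these choices, Step 1 returns the original monoidal category. In Step 2 we may choose the original $\bot$, with $b=1_\bot\in K(\bot)=\mathcal PC(\bot;\emptyset)$.

Any other choices of tensors and of $b$ differ from these by unique isomorphisms. By (6) and (7), these isomorphisms make the identity functor a monoidal isomorphism, and they identify the dualizing objects. This completes the proof of Theorem 1. ∎

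## 5. The equivalence of 2-categories

We use the standard description of lax monoidal functors [9, 12]. They are exactly the assignments on objects and multimaps that preserve identities and substitution, the structure maps being $F(m_{A,B})$ and $F(m_\emptyset)$. Monoidal transformations are exactly the families natural for all multimaps, since every multimap is a composite of unary maps and the multimaps $m_{A,B}$ and $m_\emptyset$.

Let $F\colon C\to D$ be a lax monoidal functor between ∗-autonomous categories, and let $\varphi\colon F\bot\to\bot$ be a morphism. For a form $x$, put $\bar Fx=\varphi\circ Fx$.

Define a 2-category $\ast\mathbf{Aut}$ of ∗-autonomous categories as follows.

- A morphism is a pair $(F,\varphi)$ such that $\bar F$ preserves perfect forms. Composition is $(G,\psi)(F,\varphi)=(GF,\psi\circ G\varphi)$.
- A 2-cell $(F,\varphi)\Rightarrow(F',\varphi')$ is a monoidal natural isomorphism $\alpha$ with $\varphi'\circ\alpha_\bot=\varphi$.

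By Yoneda, the perfect forms are exactly the forms $\varepsilon_A(1,\theta)$ with $\theta$ invertible. So the condition on $\bar F$ says that the induced maps $F(A\backslash\bot)\to FA\backslash\bot$ and $F(\bot/A)\to\bot/FA$ are invertible. These morphisms are Demirdilek's *Grothendieck–Verdier functors* [6].

A *natural transformation* $H\Rightarrow H'$ between functors of polycategories is a family $\alpha_A\colon HA\to H'A$ with the following property. For every $f$, composing $Hf$ with $\alpha$ at all outputs equals composing $H'f$ with $\alpha$ at all inputs.

**Theorem 6.** *$\mathcal P$ extends to a 2-equivalence from $\ast\mathbf{Aut}$ to the 2-category of polycategories bifibred over $\mathbf 1$, all functors, and natural transformations.*

*Proof.* We identify multimaps with one-output polymaps by (10).

The caps of $\mathcal PC$ are exactly the perfect forms. Caps are perfect by Lemma 5. Conversely, composing with a perfect form $\varepsilon_A(1,\theta)$ along $A$ is substitution of the isomorphism $\theta$, so Lemma 5 shows that the form is a cap.

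*Restriction.* A functor $H\colon\mathcal PC\to\mathcal PD$ restricts on one-output polymaps to a lax monoidal functor $F$. Put $\varphi=Hb$, with $b$ as in Step 4. Every polymap $x$ without outputs is $b$ composed with the corresponding multimap, so $Hx=\bar Fx$. Functors preserve the equations (2), hence caps. So $(F,\varphi)$ is a morphism of $\ast\mathbf{Aut}$.

*Restriction is injective.* If $f$ has last output $B$, then
$$H(\varepsilon_B\circ_Bf)=H\varepsilon_B\circ_{HB}Hf,$$
where $\varepsilon_B$ is regarded as a cap. Composition with the cap $H\varepsilon_B$ is injective, and $\varepsilon_B\circ_Bf$ has fewer outputs than $f$. By induction, $H$ is determined by its values on objects and on polymaps without outputs.

*Restriction is surjective.* Given $(F,\varphi)$, write $\bar F\varepsilon_B=\varepsilon_{FB}(1,\kappa_B)$, where $\kappa_B\colon F(B^\vee)\to(FB)^\vee$ is invertible. Define $Hf$ by substituting $\kappa_B^{-1}$ into each slot of $\bar Ff$ that comes from an output $B$ of $f$. Then $H$ preserves identities.

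In the two cases of (4) we have, respectively,
$$(\bar Fx)[\kappa_A^{-1}]=\varepsilon_{FA}(Ft,1),\qquad \bar Fy=\varepsilon_{FA}(1,\kappa_A\circ Fs).\tag{11}$$
In either case it follows that
$$\bar Fy\diamond\big((\bar Fx)[\kappa_A^{-1}]\big)=\bar F(y\diamond x).$$
Substituting the remaining maps $\kappa^{-1}$ and applying Lemma 2 shows that $H$ preserves composition. We have $Hb=\varphi$, and the first equation of (11) shows that $H$ restricts to $F$.

*Natural transformations are 2-cells.* Let $\alpha\colon H\Rightarrow H'$ be natural. Naturality for one-output polymaps says that $\alpha$ is monoidal. Naturality for $b$ says that $\varphi'\circ\alpha_\bot=\varphi$.

To invert $\alpha_A$, choose $e,n$ as in (2) and put
$$\gamma=H'e\circ_{H'A'}(\alpha_{A'}\circ Hn)\colon H'A\to HA.$$
By (I1), (A) and naturality for $e$,
$$\gamma\circ\alpha_A=He\circ_{HA'}Hn=1.$$
By (I2) and naturality for $n$,
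$$\alpha_A\circ\gamma=H'e\circ_{H'A'}H'n=1.$$

*2-cells are natural transformations.* A 2-cell $\alpha$ of $\ast\mathbf{Aut}$ is natural for one-output polymaps and for $b$, hence for all polymaps without outputs. Conjugating $H'$ by the isomorphisms $\alpha_A$ therefore gives a functor that agrees with $H$ on objects and on polymaps without outputs. By the injectivity argument, this functor equals $H$. So $\alpha$ is natural for all polymaps.

Restriction preserves identities and all compositions. Its inverse thus makes $\mathcal P$ a 2-functor that is an isomorphism on every hom-category. By Theorem 1, the polycategories isomorphic to one in its image are exactly those bifibred over $\mathbf 1$. ∎

## References

1. V. M. Abrusci, Phase semantics and sequent calculus for pure noncommutative classical linear propositional logic, *J. Symbolic Logic* 56 (1991), 1403–1451.
2. M. Barr, Nonsymmetric ∗-autonomous categories, *Theoret. Comput. Sci.* 139 (1995), 115–130.
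3. N. Blanco, *Bifibrations of polycategories and classical multiplicative linear logic*, PhD thesis, University of Birmingham, 2023. arXiv:2305.15139.
4. N. Blanco and N. Zeilberger, Bifibrations of polycategories and classical linear logic, *Electron. Notes Theor. Comput. Sci.* 352 (2020), 29–52.
5. J. R. B. Cockett and R. A. G. Seely, Weakly distributive categories, *J. Pure Appl. Algebra* 114 (1997), 133–173.
6. M. Demirdilek, Grothendieck–Verdier functors, 2026. arXiv:2601.14812.
7. K. Došen and Z. Petrić, Coherence for star-autonomous categories, 2005. arXiv:math/0503306.
8. K. Došen and Z. Petrić, *Proof-Net Categories*, preprint, Mathematical Institute SANU, Belgrade, 2005.
9. C. Hermida, Representable multicategories, *Adv. Math.* 151 (2000), 164–225.
10. J. M. E. Hyland, Proof theory in the abstract, *Ann. Pure Appl. Logic* 114 (2002), 43–78.
11. J. Lambek, Cut elimination for classical bilinear logic, *Fund. Inform.* 22 (1995), 53–67.
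12. T. Leinster, *Higher Operads, Higher Categories*, Cambridge University Press, 2004, Chapters 2–3.
13. S. Mac Lane, *Categories for the Working Mathematician*, 2nd ed., Springer, 1998, §VII.2.
14. O. Merzouga, *A Fibrational Framework for Multi-Conclusion Logics*, thesis, 2026. arXiv:2610.36552.
15. M. Shulman, The 2-Chu-Dialectica construction and the polycategory of multivariable adjunctions, *Theory Appl. Categ.* 35 (2020), 89–136.
16. M. Shulman, LNL polycategories and doctrines of linear logic, *Log. Methods Comput. Sci.* 19(2) (2023), paper 1.
17. M. Shulman, Star-autonomous categories are pseudo Frobenius algebras, *The n-Category Café*, 17 November 2017.
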